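\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\tS}{\widetilde S}
\newcommand{\ec}{\mathcal E}
\newcommand{\hc}{\mathcal H}
\newcommand{\zc}{\mathcal Z}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sw}{sw}

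\begin{document}

\title[Explicit Decomposition Theorem for cominuscule varieties]
{Explicit integral Decomposition Theorem for cominuscule Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi:Y\to X$ be a generalized Bott--Samelson map to a cominuscule flag variety. We show that the summands of the derived direct image of the constant sheaf correspond bijectively to the torus fixed points of $Y$ that avoid an explicit set of orthogonal roots, and we construct algebraic cycles whose Gysin morphisms give the splitting. The result holds over $\bZ$ in the simply laced types and over $\bZ[1/2]$ in the others. For the standard resolution of any Schubert variety in a Grassmannian, we deduce a product formula for all the multiplicities and a numerical criterion for the supports.
\end{abstract}

\maketitle

\section{Introduction}

By the Decomposition Theorem \cite{BBD}, the direct image of the constant sheaf $\bQ$ under a resolution of singularities is a sum of shifted intersection cohomology complexes. The theorem does not say which summands occur or how they are embedded, and it is in general false with integer coefficients.

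Franco \cite{F} made the theorem explicit for the resolution $\{(W,V):W\subseteq V\cap\bC^j,\ \dim W=i\}$ of a \emph{special} Schubert variety in $\bG_k(\bC^l)$. He identified the multiplicity spaces with the rational cohomology of smaller Grassmannians \cite[\S 3]{F}, and obtained a splitting from Gysin morphisms \cite[\S 5]{F}. Cioffi, Franco and Sessa \cite{CFS} considered the analogous resolution of an arbitrary Schubert variety in $\bG_k(\bC^l)$. They gave a recursive algorithm for the multiplicities, and found by computer that some strata allowed by the dimension count are not supports. Bott--Samelson resolutions are studied in \cite{F2}. In the cominuscule case the multiplicities can also be written as alternating sums of Betti numbers of fibres, since the inverse Kazhdan--Lusztig polynomials are known \cite{ES}, \cite{Bre}. As for other coefficients, Baine \cite{Ba} proved that in good characteristic the parity sheaves on these varieties have the same characters as in characteristic zero. For Grassmannians this follows from Zelevinsky's small resolutions \cite{Z}.

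\emph{Our purpose is to find the summands, by a rule with no recursion and no cancellation, and to construct the splitting, for all generalized Bott--Samelson resolutions of all Schubert varieties in all cominuscule flag varieties.}

The ambient variety $X=G/P$ is thus a Grassmannian, a spinor variety, a Lagrangian Grassmannian, a quadric, the Cayley plane or the Freudenthal variety. Put $\Lambda=\bZ$ if $G$ is simply laced and $\Lambda=\bZ[1/2]$ otherwise. The maps $\pi:Y\to X$ are described in \S\ref{towers}. They include the resolutions of \cite{F} and \cite{CFS}, those of Zelevinsky, small or not, and those of Bott and Samelson. They need not be birational, and their fibres may be singular and reducible.

A torus fixed point $y\in Y$ gives a sequence of parabolic subgroups $P_1(y),\dots,P_N(y)$. A torus fixed point $x\in X$ gives a set $R(x)$ of orthogonal positive roots (\S\ref{roots}). We call $y$ \emph{critical} if no $P_i(y)$ has a root in $-R(\pi(y))$. Our main result, Theorem \ref{main}, is an explicit isomorphism
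\begin{equation}\label{intro}
\bigoplus_{y\ \mathrm{critical}}IC_{\pi(y)}[d(y)]\xrightarrow{\ \sim\ }R\pi_*\Lambda_Y[\dim Y].
\end{equation}
Here $IC_x$ is the intersection cohomology complex over $\Lambda$ of the Schubert variety of $x$, and $d(y)$ is read off from the tangent weights at $y$. For the quadric of dimension three it is already necessary to invert $2$ (Remark \ref{two}).

As in \cite{dCM} and \cite{JMW}, the proof goes through the intersection forms of the fibres. In \S\ref{crit} we bound their rank by the number of critical points, by localizing with respect to a subtorus. The attracting and repelling cells of the critical points have a unitriangular intersection matrix, but in general they do not lie in the fibre. The main step, in \S\ref{move}, is to move them into the fibre by explicit rational equivalences. In \S\ref{gysin} we prove that the Gysin morphisms of the resulting cycles give (\ref{intro}).

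In \S\ref{grass} we evaluate (\ref{intro}) for the resolution of \cite{CFS}. Every graded multiplicity is zero or a single quotient of quantum integers,
$$\frac{[h_1]\cdots[h_k]}{[e_1]!\cdots[e_m]!},$$
and a Schubert variety is a support exactly when the explicit integers $h_a$ are all positive (Theorem \ref{product}). Franco's multiplicities are the case $m=2$. The groups that are not simply laced need an additional argument, which uses Baine's theorem and is given in \S\ref{nsl}. Finally, in \S\ref{any} we extend the multiplicity formula over $\bQ$ to arbitrary projective equivariant resolutions.

\section{Notations and basic facts}

\subsection{}\label{slice}
Let $G\supset B\supset T$ be a connected complex reductive group with irreducible root system, a Borel subgroup and a maximal torus. The roots of $B$ are the positive ones. Let $\varpi$ be a minuscule fundamental coweight, so that $\pr\varpi\beta\in\{0,\pm1\}$ for all roots $\beta$. Let $P\supseteq B$ have the roots with $\pr\varpi\beta\geq0$, and put $X=G/P$.

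For $x=wP\in X^T$ put $\lambda=w\varpi$. We denote by $C_x=Bx$ the Schubert cell, by $X_x$ its closure and by $\ell(x)$ its dimension. Set
$$\Psi_x:=\{\beta>0:\pr\lambda\beta=1\}.$$
The sum of the root spaces with $\pr\lambda\beta=-1$ is an abelian Lie algebra, and the exponential map identifies it with an open neighbourhood $V_x$ of $x$. In these linear coordinates
$$V_x=C_x\oplus S,\qquad S:=\bigoplus_{\beta\in\Psi_x}\mathfrak g_{-\beta}.$$
The translations by $C_x$ form a subgroup $U_x\subset B$. We write $z_\beta$ for a linear coordinate on $\mathfrak g_{-\beta}$.

If $\gamma>0$ and $\pr\lambda\gamma=0$, the root subgroup $U_\gamma=\{u_\gamma(\tau)\}\subset B$ acts linearly on $V_x$ and normalizes $U_x$. So it acts on $S\cong V_x/C_x$, and
\begin{equation}\label{action}
z_\delta(u_\gamma(\tau)p)=z_\delta(p)+\sum_{i\geq1}n_{\delta,i}\,\tau^iz_{\delta+i\gamma}(p).
\end{equation}
The sum runs over the $i$ such that $\delta+i\gamma$ is a root, and the constants $n_{\delta,i}$ are nonzero.

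\subsection{}\label{towers}
Let $P_1,\dots,P_N$ and $Q_1,\dots,Q_N$ be parabolic subgroups such that $B\subseteq Q_i\subseteq P_i\cap P_{i+1}$, where $P_{N+1}:=P$. The associated \emph{generalized Bott--Samelson map}, or \emph{tower}, is
$$\pi:Y=P_1\times^{Q_1}\cdots\times^{Q_{N-1}}P_N/Q_N\to X,\qquad[g_1,\dots,g_N]\mapsto g_1\cdots g_NP.$$
It is $B$-equivariant, and $Y$ is smooth and projective. Put $n:=\dim Y$.

Equivalently, $Y$ consists of the points $(q_i)\in\prod_iG/Q_i$ such that $q_{i-1}$ and $q_i$ have the same image in $G/P_i$, where $q_0$ is the base point of $G/B$. For $y=(q_i)\in Y^T$, let $Q_i(y)$ and $P_i(y)$ be the stabilizers of $q_i$ and of its image in $G/P_i$. Thus
\begin{equation}\label{gallery}
B\subseteq P_1(y)\supseteq Q_1(y)\subseteq P_2(y)\supseteq\dots\supseteq Q_N(y)\subseteq\operatorname{Stab}(\pi(y)).
\end{equation}
The weights of $T_yY$ are the roots of $P_i(y)$ that are not roots of $Q_i(y)$, for $1\leq i\leq N$.

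\subsection{}\label{fibres}
Fix $x\in X^T$ and put $F=F_x:=\pi^{-1}(x)$ and $\tS:=\pi^{-1}(S)$. Since $\pi^{-1}(V_x)\cong U_x\times\tS$, the variety $\tS$ is smooth of dimension $n-\ell(x)$, or empty. The groups $U_\gamma$ of (\ref{action}) act on $\tS\cong U_x\backslash\pi^{-1}(V_x)$, compatibly with $\pi$. We regard the $z_\beta$ as functions on $\tS$.

A regular antidominant cocharacter contracts $S$ to $x$, so $F$ is the union of its repelling cells in $\tS$ \cite{BB}. Hence $H_*(F;\bZ)$ is free, it is concentrated in even degrees, and it is spanned by classes of $T$-stable subvarieties. The \emph{intersection form} of $F$ is the one given by
\begin{equation}\label{form}
H_*(F)\cong H^*_F(\tS)\to H^*(F).
\end{equation}

\subsection{}\label{sheaves}
Unless otherwise stated, coefficients are in $\Lambda$, and complexes are constructible with respect to the Schubert cells $\iota_z:C_z\to X$. The complex $IC_x$ on $X_x$ is the intermediate extension of $\Lambda_{C_x}[\ell(x)]$. It is characterized by the conditions, for $z\neq x$,
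\begin{equation}\label{support}
\hc^i(\iota_z^*IC_x)=0\ \text{ if }i\geq-\ell(z),\qquad\hc^i(\iota_z^!IC_x)=0\ \text{ if }i\leq-\ell(z).
\end{equation}
We have $\operatorname{Hom}(IC_x,IC_z[e])=0$ if $e<0$, or if $e=0$ and $x\neq z$, while $\operatorname{End}(IC_x)=\Lambda$. For a complex $\ec$ set
$$M_x(\ec):=\operatorname{Im}\big(\hc^*(\iota_x^!\ec)_x\to\hc^*(\iota_x^*\ec)_x\big).$$
This functor is additive. By (\ref{support}), $M_x(IC_z)$ is $\Lambda$ if $z=x$ and zero otherwise. If $M_x(\ec)=0$ for all $x$ then $\ec=0$, as one sees on a cell that is open in the support of $\ec$. For $K:=R\pi_*\Lambda_Y[n]$, the module $M_x(K)$ is the image of (\ref{form}). In particular, over $\bQ$ the total multiplicity of $IC_x$ in $K$ is the rank of the intersection form.

\subsection{}\label{roots}
We now define a set $R(x)\subseteq\Psi_x$ of pairwise orthogonal roots. Such sets come from the work of Enright and Shelton \cite{ES} and, in type $A$, of Lascoux and Sch\"utzenberger \cite{LS}. Compare also Panyushev's lower-canonical sets \cite{Pa}.

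In a word in the letters $+$ and $-$, read from left to right, \emph{match} each $-$ with the nearest preceding $+$ that is not yet matched, if there is one. A matched pair of positions $a<b$ gives the \emph{matched root} $\ep_a-\ep_b$. Let $p_1>p_2>\cdots$ be the positions of the unmatched letters $+$. We shall use the following property:
\begin{itemize}
\item[(M)] if $a<b$ carry $+$ and $-$ and are not matched together, then $a$ is matched with some $b'<b$, or $b$ is matched with some $a'>a$.
\end{itemize}

\smallskip\noindent\emph{Simply laced groups.} By induction on the height, $\beta\in\Psi_x$ belongs to $R(x)$ if and only if it is orthogonal to all the members of $R(x)$ of smaller height. A sum of two elements of $\Psi_x$ is never a root, so their scalar product is nonnegative. It is zero for distinct elements of equal height, because their difference is not a root either.

\smallskip\noindent\emph{Lagrangian Grassmannians.} Here $\lambda=\frac12(\pm1,\dots,\pm1)$ is a word. The set $R(x)$ consists of the matched roots and of $2\ep_{p_1}$, $\ep_{p_2}+\ep_{p_3}$, $\ep_{p_4}+\ep_{p_5},\dots$, as far as these are defined.

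\smallskip\noindent\emph{Odd quadrics.} The set $R(x)$ consists of the unique simple root in $\Psi_x$, and is empty if $\Psi_x$ is.

\begin{lemma}\label{span}
\begin{enumerate}
\item The only roots in the linear span of $R(x)$ are those of $\pm R(x)$.
\item If $x\in\bG_k(\bC^l)$ is the coordinate subspace indexed by $I$, put $+$ at the positions in $I$ and $-$ elsewhere. Then $R(x)$ is the set of matched roots.
\item For a spinor variety, $R(x)$ consists of the matched roots of $\lambda=\frac12(\pm1,\dots,\pm1)$ and of $\ep_{p_1}+\ep_{p_2}$, $\ep_{p_3}+\ep_{p_4},\dots$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear from the definition if $G$ is not simply laced. Otherwise let all roots have square length $2$, and let $\beta\notin\pm R(x)$ be a root in the span. Then $\beta=\frac12\sum_{\alpha\in R(x)}(\beta,\alpha)\alpha$ with $(\beta,\alpha)\in\{0,\pm1\}$, so exactly four coefficients are nonzero. After applying some of the reflections $s_\alpha$, they are all positive. Then $\pr\lambda\beta=2$, which is impossible.

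(2), (3) The proposed sets are orthogonal. So it suffices to check that any other $\beta\in\Psi_x$ shares an index with a proposed root of smaller height. For $\beta=\ep_a-\ep_b$ this is (M). In type $D_r$ let $\beta=\ep_a+\ep_b$, with $a<b$, of height $2r-a-b$. If $a$ or $b$ is matched, its matched root has smaller height. Otherwise a proposed root is $\ep_b+\ep_{b'}$ with $b'>a$.
\end{proof}

\begin{notations}\label{eta}
Let $A\subseteq T$ be the identity component of $\bigcap_{\alpha\in R(x)}\ker\alpha$. By Lemma \ref{span} we can fix a cocharacter $\eta=\eta_x$ of $A$ with $\pr\eta\beta\neq0$ for all roots $\beta\notin\pm R(x)$. For simply laced $G$ any such $\eta$ is allowed. For Lagrangian Grassmannians we require $\pr\eta{\ep_{p_i}}>0$ for all even $i$, and for odd quadrics we take $\eta$ dominant.

According to the sign of the weights of $\eta$, we have $S=S^+\oplus S^A\oplus S^-$. The $z_\alpha$ with $\alpha\in R(x)$ are the coordinates of $S^A$.
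\end{notations}

\section{Critical points and the intersection form}\label{crit}

In this section we fix a tower $\pi$ and a point $x\in X^T$. We show that intersection numbers on $\tS$ depend only on restrictions to the critical points.

\begin{definition}
A point $y\in F_x^T$ is \emph{critical} if, for all $\alpha\in R(x)$ and all $i$, the root $-\alpha$ is not a root of $P_i(y)$. The set of these points is $\Crit(x)$. For $y\in\Crit(x)$ we put
\begin{equation}\label{degree}
d(y):=\sum_{\chi\text{ weight of }T_yY}\sgn\pr\eta\chi\ -\sum_{\chi\text{ weight of }T_xC_x}\sgn\pr\eta\chi.
\end{equation}
\end{definition}

The centralizer $L$ of $A$ has roots $\pm R(x)$, so its flag variety is a product $\prod_{\alpha\in R(x)}\bP^1_\alpha$. The orbit $Lx$ is isomorphic to this product, and $Lx\cap V_x=S^A$.

\begin{lemma}\label{components}
Let $Z$ be the component of $Y^A$ through $y\in F^T$. If $y$ is critical, then $Z=\{y\}$. Otherwise $Z$ is a product of projective lines, and $\pi|_Z$ is a projection onto $\prod_{\alpha\in J}\bP^1_\alpha\subseteq Lx$ for some nonempty $J\subseteq R(x)$.
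\end{lemma}

\begin{proof}
Say that a parabolic subgroup containing $T$ \emph{separates} $\alpha$ if only one of $\pm\alpha$ is among its roots. The component of $(G/Q)^A$ through a $T$-fixed point is its $L$-orbit. This is the product of the $\bP^1_\alpha$ over the $\alpha\in R(x)$ separated by the stabilizer.

Write $y=(q_i)$. Then $Y\cap\prod_iLq_i$ is a product over $\alpha\in R(x)$. The factor indexed by $\alpha$ has a coordinate $v_i\in\bP^1_\alpha$ for each $i$ such that $Q_i(y)$ separates $\alpha$. Its equations are $v_{i-1}=v_i$ for each $i$ such that $P_i(y)$ separates $\alpha$, where $v_0$ is the base point. Each factor is thus a product of lines, so $Y\cap\prod_iLq_i=Z$. The $\alpha$-component of $\pi$ is $v_N$. If every $P_i(y)$ separates $\alpha$, the factor is a point. Otherwise $v_N$ is a free coordinate.

Finally, $-\alpha$ is not a root of $B$. By induction along (\ref{gallery}), all the $P_i(y)$ separate $\alpha$ if and only if none of them has the root $-\alpha$.
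\end{proof}

Every component of $Y^A$ lying over $Lx$ is of this kind. Indeed it contains a point fixed by $B\cap L$, and $x$ is the only such point of $Lx$.

\begin{remark}
By the lemma, $\Crit(x)$ is the set of $T$-fixed critical points of the function $\sum_{\alpha\in R(x)}z_\alpha$ on $\tS$. This explains the name. Vanishing cycles were used to study Grassmannian Schubert varieties in \cite{BFL}; we shall not need them.
\end{remark}

\begin{notations}
Let $\zc^\pm$ be the group of cycles generated by the $T$-stable closed subvarieties of $\pi^{-1}(S^\pm)$. Since $\pi^{-1}(S^+)\cap\pi^{-1}(S^-)=F$ is compact, the intersection number $\pr ab$ in $\tS$ is defined for $a\in\zc^+$ and $b\in\zc^-$. It is taken to be zero when the dimensions are not complementary. On cycles in $F$ it is the intersection form.

For $y\in\Crit(x)$, let $a_y^\pm\in\zc^\pm$ be the closure of the cell
$$\{p\in\tS:\lim_{t\to0}\eta(t)^{\pm1}p=y\},$$
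and let $d^\pm(y)$ be its dimension. By Lemma \ref{components}, $y$ is an isolated fixed point of $\eta$. Therefore
\begin{equation}\label{dims}
d^+(y)+d^-(y)=n-\ell(x),\qquad d^+(y)-d^-(y)=d(y).
\end{equation}
Embed $Y$ equivariantly in the projective space of a $T$-module, and let $\mu(y)$ be the weight of $\eta$ on the line $y$.
\end{notations}

\begin{proposition}\label{localization}
\begin{enumerate}
\item The pairing $\zc^+\times\zc^-\to\bZ$ has rank at most $|\Crit(x)|$. The number $\pr ab$ depends only on the classes of $a$ and $b$ in $H^*_A(\tS;\bQ)$.
\item We have $\pr{a_y^+}{a_y^-}=1$. If $y\neq y'$ and $\mu(y)\geq\mu(y')$, then $\pr{a_y^+}{a_{y'}^-}=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The cycles $a$ and $b$ have $A$-equivariant classes with supports in $\pi^{-1}(S^+)$ and $\pi^{-1}(S^-)$. Their product has compact support. Its integral $\pr ab_A\in H_A^*(pt;\bQ)$ has constant term $\pr ab$. By the localization formula \cite{AB}, it is the sum over the components $Z$ of $\tS^A$ of the integrals of $a|_Z\,b|_Z/\mathrm{eu}(Z)$, where $\mathrm{eu}(Z)$ is the equivariant Euler class of the normal bundle.

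Since $S^\pm\cap S^A=0$, both $a|_Z$ and $b|_Z$ have support in $Z\cap F$. If $Z$ is not a critical point, Lemma \ref{components} gives $(Z,Z\cap F)\cong(\bC^J,0)\times(Z\cap F)$ with $J\neq\emptyset$. Both restrictions are then multiples of the Thom class of $(\bC^J,0)$. Its square is zero, because $A$ acts trivially on $Z$. Thus
\begin{equation}\label{loc}
\pr ab_A=\sum_{z\in\Crit(x)}\frac{a|_z\ b|_z}{\mathrm{eu}(z)}.
\end{equation}
This gives the second assertion of (1). It also shows that all minors of $\pr{\,}{\,}_A$ of size greater than $|\Crit(x)|$ vanish, hence so do their constant terms.

A fixed point $z\neq y$ of $a_y^+$ has $\mu(z)>\mu(y)$, and a fixed point $z\neq y'$ of $a_{y'}^-$ has $\mu(z)<\mu(y')$. Moreover $a_y^+$ and $a_y^-$ are smooth and transversal at $y$. So (2) follows from (\ref{loc}).
\end{proof}

\section{Moving cycles into the fibre}\label{move}

We now replace the $a_y^\pm$ by cycles in $F$ with the same intersection numbers. The coordinates $z_\beta$ are made to vanish one at a time, by sweeping with a root subgroup and taking a principal divisor.

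\begin{notations}
Fix a total order on $\Psi_x$ refining the height. Call $R'\subseteq\Psi_x$ \emph{sweeping} if for every $\beta\in\Psi_x\setminus R'$ there is $\alpha\in R'$ such that $\gamma:=\beta-\alpha$ is a positive root, and $\alpha'+\gamma$ is not a root for any $\alpha'\in R'\setminus\{\alpha\}$. Given $\beta$, we take the first such $\alpha$. Note that $\pr\lambda\gamma=0$.
\end{notations}

\begin{lemma}\label{sweep}
Let $R'$ be sweeping. Let $\Gamma\not\subseteq F$ be an irreducible $T$-stable closed subvariety of $\tS$ on which $z_\delta=0$ for all $\delta\in R'$. Let $\beta$ be the last root with $z_\beta|_\Gamma\neq0$, let $\alpha$ and $\gamma$ be as above, and put $\Sigma:=\overline{U_\gamma\Gamma}$. Then
$$\dv_\Sigma(z_\alpha)=\Gamma+\Gamma',$$
where $\Gamma'$ is an effective $T$-stable cycle on which $z_\delta=0$ for all $\delta\in R'$ and all $\delta\geq\beta$.
\end{lemma}

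\begin{proof}
The variety $\Sigma$ is $T$-stable, since $T$ normalizes $U_\gamma$. By (\ref{action}), $z_\delta$ vanishes on $\Sigma$ if $\delta>\beta$ or $\delta\in R'\setminus\{\alpha\}$. Again by (\ref{action}), for $p\in\Gamma$ we have
$$z_\beta(u_\gamma(\tau)p)=z_\beta(p),\qquad z_\alpha(u_\gamma(\tau)p)=\kappa\,\tau z_\beta(p),$$
with a constant $\kappa\neq0$. So, over the open set $z_\beta\neq0$, the action map $\bC\times\Gamma\to\tS$ is a closed embedding, the parameter being recovered as $\tau=z_\alpha/(\kappa z_\beta)$. Its image is the part of $\Sigma$ in this open set, and there the divisor of $z_\alpha$ is $\Gamma$ with multiplicity one. All the other components of the divisor lie in $z_\alpha=z_\beta=0$. They are $T$-stable because $z_\alpha$ is a $T$-eigenfunction.
\end{proof}

Put $\sw(\Gamma):=\Gamma$ if $\Gamma\subseteq F$, put $\sw(\Gamma):=-\sw(\Gamma')$ otherwise, and extend by linearity. The procedure stops after at most $|\Psi_x|$ steps. The result is an integral cycle in $F$, rationally equivalent to $\Gamma$ in $\tS$.

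\begin{proposition}\label{cycles}
For $y\in\Crit(x)$ there are $T$-stable cycles $c_y^\pm$ in $F$, with coefficients in $\Lambda$ and of dimension $d^\pm(y)$, such that $c_y^+$ is rationally equivalent to $a_y^+$ in $\tS$ and
$$\pr{c_y^+}{c_{y'}^-}=\pr{a_y^+}{a_{y'}^-}\quad\text{for all }y,y'\in\Crit(x).$$
If $G$ is simply laced, then $R(x)$ is sweeping and one can take $c_y^\pm=\sw(a_y^\pm)$.
\end{proposition}

\begin{proof}
We treat here the simply laced case; the other cases are in \S\ref{nsl}. Let $\beta\in\Psi_x\setminus R(x)$. By definition there is $\alpha\in R(x)$ of smaller height with $(\alpha,\beta)>0$, so $\gamma=\beta-\alpha$ is a positive root. For any other $\alpha'\in R(x)$ we have $(\alpha',\gamma)=(\alpha',\beta)\geq0$, so $\alpha'+\gamma$ is not a root. Hence $R(x)$ is sweeping.

The functions $z_\alpha$, $\alpha\in R(x)$, vanish on $S^\pm$, so $\sw(a_y^\pm)$ is defined. They are also $A$-invariant. Therefore the divisors of Lemma \ref{sweep} have class zero in $H^*_A(\tS;\bQ)$, and Proposition \ref{localization} (1) applies.
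\end{proof}

\begin{corollary}\label{basis}
The images of the $c_y^+$ under {\rm(\ref{form})} are the restrictions $[a_y^+]|_F$, and they form a $\Lambda$-basis of $M_x(K)\subseteq H^*(F)$.
\end{corollary}

\begin{proof}
The first assertion follows from rational equivalence. Consider the map $H_*(F)\to\Lambda^{\Crit(x)}$, $u\mapsto(\pr u{c_y^-})_y$. By unitriangularity it sends the $c_y^+$ to a basis. Its kernel contains the radical of the intersection form. The radical is saturated, and has corank at most $|\Crit(x)|$ by Proposition \ref{localization}. So the kernel equals the radical.
\end{proof}

\section{Gysin morphisms}\label{gysin}

We now turn the cycles of \S\ref{move} into a splitting. For each $x\in X^T$ fix a tower $\rho_x:D_x\to X_x$ that is birational, for instance a Bott--Samelson resolution. It is an isomorphism over $C_x$. Put $K_x:=R\rho_{x*}\Lambda[\ell(x)]$. Base change and duality give isomorphisms
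\begin{equation}\label{corr}
\operatorname{Hom}(K_x[e],K)\cong H_{n+\ell(x)+e}(D_x\times_XY)\cong\operatorname{Hom}(K,K_x[-e]),
\end{equation}
compatible with restriction to open subsets of $X$ (see \cite[Lemma 8.6.1]{CG}, whose proof is valid over $\Lambda$).

The part of $D_x\times_XY$ over $C_x$ is $U_x\times F_x$. For $y\in\Crit(x)$, take the closures of the cycles $U_x\times c_y^+$ and $U_x\times c_y^-$. By (\ref{dims}) and (\ref{corr}) they define \emph{Gysin morphisms}
$$\varphi_y:K_x[d(y)]\to K,\qquad\psi_y:K\to K_x[d(y)].$$

\begin{theorem}\label{main}
Let $X$ be a cominuscule flag variety.
\begin{enumerate}
\item For every $x\in X^T$, the complex $IC_x$ is a direct summand of $K_x$.
\item Let $\pi:Y\to X$ be any tower. Compose $\varphi_y$ and $\psi_y$ with the inclusion and the projection of {\rm(1)}, normalized to be the identity over $C_x$. Then
$$\varphi=(\varphi_y):\bigoplus_{x\in X^T}\ \bigoplus_{y\in\Crit(x)}IC_x[d(y)]\longrightarrow R\pi_*\Lambda_Y[n]$$
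is an isomorphism. With $\psi=(\psi_y)$, its inverse is the finite sum $\sum_{i\geq0}(1-\psi\varphi)^i\psi$.
\item We have
$${}^p\hc^i(R\pi_*\Lambda_Y[n])\cong\bigoplus_{x\in X^T}M_x^i\otimes_\Lambda IC_x,$$
where $M_x^i\subseteq H^{n-\ell(x)+i}(F_x)$ is the image of {\rm(\ref{form})}. It has as a basis the classes $[a_y^+]|_{F_x}$ with $y\in\Crit(x)$ and $d(y)=-i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega\subseteq X^T$ be a set of points for which (1) is known. For a tower $\pi$, let $\ec$ be the part of the direct sum in (2) with $x\in\Omega$, and consider $\varphi:\ec\to K$ and $\psi:K\to\ec$.

\smallskip
\emph{Claim: $1-\psi\varphi$ is nilpotent, and $K=\varphi(\ec)\oplus K'$ with $M_x(K')=0$ for all $x\in\Omega$.}
\smallskip

Over $V_x$, the map $\rho_x$ is the inclusion of $C_x$, and $\pi$ is the product of $\tS\to S$ with the identity of $C_x$. The cycles defining $\varphi_y$ and $\psi_y$ are products as well. Hence $\iota_x^!\varphi_y$ sends the generator to $c_y^+\in H_*(F_x)$, and $\iota_x^*\psi_y$ is the evaluation of $H^*(F_x)$ on $c_y^-$.

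By \S\ref{sheaves}, the component $\psi_{y'}\varphi_y$ vanishes if $d(y')<d(y)$, and also if $d(y')=d(y)$ and $\pi(y)\neq\pi(y')$. If $d(y')=d(y)$ and $\pi(y)=\pi(y')$, it is a scalar, which by the previous paragraph is $\pr{c_y^+}{c_{y'}^-}$. Order the critical points first by $d$ and then by $\mu$. By Propositions \ref{localization} and \ref{cycles}, the matrix $\psi\varphi$ is unitriangular. So $\varphi$ is a split monomorphism. For $x\in\Omega$ the map $M_x(\varphi)$ is onto by Corollary \ref{basis}, and the Claim follows.

We prove (1) by induction on $\ell(x)$. Apply the Claim to $\pi=\rho_x$ and $\Omega=X_x^T\setminus\{x\}$. We obtain a summand $K'$ of $K_x$ that restricts to $\Lambda[\ell(x)]$ on $C_x$ and has $M_z(K')=0$ for all $z\neq x$. By the Decomposition Theorem, $K'\otimes\bQ$ is a sum of shifted intersection cohomology complexes of Schubert varieties, so it is the one of $X_x$. Thus $K'\otimes\bQ$ satisfies (\ref{support}). The stalks of $\hc^*(\iota_z^*K')$ and $\hc^*(\iota_z^!K')$ are free, being summands of the cohomology and of the homology of $\rho_x^{-1}(z)$. Hence $K'$ satisfies (\ref{support}) too, and $K'\cong IC_x$.

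Now apply the Claim to an arbitrary tower, with $\Omega=X^T$. Then $K'=0$ by \S\ref{sheaves}, which proves (2). Part (3) follows from (2), Corollary \ref{basis} and (\ref{dims}).
\end{proof}

\begin{remark}
\begin{enumerate}
\item The proof exhibits $IC_x$ as the image of the projector $1-\varphi(\psi\varphi)^{-1}\psi$ of $K_x$, built from the cycles over the smaller cells. For a Grassmannian one can take $\rho_x$ small \cite{Z}, and then simply $K_x=IC_x$.
\item For simply laced $G$, the stalks and costalks of the integral complexes $IC_x$ are free and satisfy parity vanishing. This includes the bad primes, which are excluded in \cite[Theorem 1.4]{Ba}.
\item The modules $M_x^i$ involve no choice, while $\varphi$ depends on the choices made above. We do not claim that it is one of Deligne's splittings.
\end{enumerate}
\end{remark}

\section{Schubert varieties in Grassmannians}\label{grass}

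In this section $X=\bG_k(\bC^l)$, and we identify coordinate subspaces with subsets of $\{1,\dots,l\}$. Each $P_i(y)$ is the stabilizer of a flag of subsets. By Lemma \ref{span}, \emph{a fixed point $y$ over $I$ is critical if and only if, for every matched pair $a<b$ of $I$, each of these flags has a member containing $a$ but not $b$.} We carry out the count for the resolution of \cite{CFS}.

\begin{notations}
Fix $0<j_1<\dots<j_m=l$ and $0=i_0\leq i_1\leq\dots\leq i_m=k$ with $i_s\leq j_s$. Put $e_s:=i_s-i_{s-1}$, and consider
$$Y:=\{W_1\subseteq\dots\subseteq W_m:\ W_s\subseteq\bC^{j_s},\ \dim W_s=i_s\},\qquad\pi(W_\bullet)=W_m.$$
This is a tower, in which $P_s(y)$ is the stabilizer of the flag $W_{s-1}\subseteq\bC^{j_s}\subset\dots\subset\bC^{j_m}$, with $W_0=0$. Every Schubert variety of $X$ has a resolution of this form.

Let $I\in X^T$. For $a\in I$, let $a^*$ be the position matched with $a$, or $l+1$ if $a$ is unmatched. Set
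$$J_a:=\{s:a\leq j_s<a^*\},\qquad h_a:=\sum_{s\in J_a}e_s-|\{a'\in I:a<a'<a^*\}|.$$
Let $m_I(t)$ be the Laurent polynomial whose coefficient of $t^d$ is the multiplicity of $IC_I[d]$ in $R\pi_*\bZ_Y[n]$. Finally, $[h]:=t^{h-1}+t^{h-3}+\dots+t^{1-h}$ and $[h]!:=[1][2]\cdots[h]$.
\end{notations}

\begin{theorem}\label{product}
The variety $X_I$ is a support of $R\pi_*\bZ_Y$ if and only if $h_a>0$ for all $a\in I$. In that case
$$m_I(t)=\frac{\prod_{a\in I}[h_a]}{[e_1]!\cdots[e_m]!}.$$
\end{theorem}

\begin{proof}
A fixed point over $I$ is given by the function $g(a):=\min\{s:a\in W_s\}$ on $I$, subject to $|g^{-1}(s)|=e_s$ and $a\leq j_{g(a)}$. For a matched $a$, the $s$-th flag has a member containing $a$ but not $a^*$ if and only if $g(a)<s$ or $J_a$ has an element $\geq s$. This holds for all $s$ exactly when $g(a)\in J_a$. For an unmatched $a$ the condition $g(a)\in J_a$ is automatic. So the critical points are the functions with $|g^{-1}(s)|=e_s$ and $g(a)\in J_a$ for all $a$.

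Choose $\eta=(\eta_1,\dots,\eta_l)$ strictly decreasing on $I$; recall that $\eta_a=\eta_{a^*}$ for matched $a$. The weights of $T_yY$ are the $\ep_u-\ep_a$ with $a\in I$, $u\leq j_{g(a)}$ and $u\notin W_{g(a)}$. Let $g$ be critical. Then $u\neq a,a^*$. Suppose that $u\notin I$ is unmatched, or that $u\in\{a',a'^*\}$ with $a'\in I$ and $[a',a'^*]$ disjoint from $[a,a^*]$. Then $\ep_u-\ep_a$ occurs exactly when $u<a$ and $u\notin I$, independently of $g$.

The remaining weights come from nested pairs $a'<a<a^*\leq a'^*$. For such a pair,
\begin{itemize}
\item $\ep_{a'}-\ep_a$, of sign $+$, occurs if and only if $g(a')>g(a)$;
\item $\ep_a-\ep_{a'}$, of sign $-$, occurs if and only if $\min J_a\leq g(a')<g(a)$;
\item $\ep_{a^*}-\ep_{a'}$, of sign $-$, occurs if and only if $g(a')>\max J_a$;
\end{itemize}
and $\ep_{a'^*}-\ep_a$ never occurs. The total is $\sgn(g(a')-g(a))$ if $g(a')\in J_a$, and zero otherwise. For disjoint pairs, $J_a\cap J_{a'}=\emptyset$. Hence, up to a constant independent of $g$, the integer (\ref{degree}) is
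$$D(g):=\sum_{a'<a,\ g(a')\in J_a}\sgn(g(a')-g(a)).$$

Divide $\{1,\dots,k\}$ into consecutive blocks of sizes $e_1,\dots,e_m$, and let $\widetilde J_a$ be the union of the blocks indexed by $J_a$. Consider the bijections $\sigma:I\to\{1,\dots,k\}$ with $\sigma(a)\in\widetilde J_a$, and define $D(\sigma)$ by the same formula with $\widetilde J_a$ in place of $J_a$. Such a bijection is a critical $g$ together with an ordering of each $g^{-1}(s)$. Therefore
$$\sum_\sigma t^{D(\sigma)}=[e_1]!\cdots[e_m]!\sum_gt^{D(g)}.$$

Now choose the values $\sigma(a)$ in decreasing order of $a$. An element $a''>a$ of $I$ has $\widetilde J_{a''}\subseteq\widetilde J_a$ if $a''<a^*$, and $\widetilde J_{a''}\cap\widetilde J_a=\emptyset$ otherwise. So exactly $h_a$ values are available for $\sigma(a)$, and bijections exist if and only if all the $h_a$ are positive. If we choose the $r$-th available value, the other ones will be taken by elements $a'<a$, so $a$ contributes $(h_a-r)-(r-1)$ to $D(\sigma)$. Thus $\sum_\sigma t^{D(\sigma)}=\prod_a[h_a]$.

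By Theorem \ref{main}, the formula holds up to a power of $t$. That power is $1$, because both sides are invariant under $t\mapsto t^{-1}$, the left one by Verdier duality.
\end{proof}

\begin{remark}
In the notation of \cite{F}, take $m=2$, $j_1=j$, $c=l-j<k$ and $i_1=k-p+1$. The stratum $\Delta_q$ corresponds to the set $I$ made of the last $k-q+1$ elements of $\{1,\dots,j\}$ and the last $q-1$ elements of $\{1,\dots,l\}$. In decreasing order of $a$, the $h_a$ are
$$p-1,\dots,p-q+1;\qquad k-p+1,\dots,k-c-p+q+1;\qquad k-c,\dots,1.$$
So $m_I(t)=[k-c]!/([p-q]!\,[k-c-p+q]!)$ if $0\leq p-q\leq k-c$, and $m_I(t)=0$ otherwise. This is the centred Poincar\'e polynomial of $\bG_{p-q}(\bC^{k-c})$, as in \cite[Theorem 3.5]{F}.
\end{remark}

\section{Lagrangian Grassmannians and odd quadrics}\label{nsl}

So far Theorem \ref{main} has been proved for simply laced groups. To complete its proof we establish Proposition \ref{cycles} for the other two families, with $\Lambda=\bZ[1/2]$. We first compute the rank of the intersection form.

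\begin{lemma}\label{rank}
For every tower, the intersection form of $F_x$ has rank $|\Crit(x)|$. Modulo its radical, it is unimodular over $\bZ[1/2]$.
\end{lemma}

\begin{proof}
We work over $\bQ$, at first on any cominuscule variety. For $J\subseteq R(x)$ put $s_J:=\prod_{\alpha\in J}s_\alpha$, and set
$$\theta_x(\ec):=\sum_{J\subseteq R(x)}(-1)^{|J|}\dim\hc^*(\ec)_{s_Jx}.$$
By \S\ref{fibres}, $\dim\hc^*(K)_z=|F_z^T|$. Group the fixed points according to the components of $Y^A$. By Lemma \ref{components}, a component that is not a critical point contributes zero. Hence $\theta_x(K)=|\Crit(x)|$. So the first assertion follows from the identity
\begin{equation}\label{inverse}
\theta_x(IC_z)=\delta_{xz}\quad\text{for all }x,z\in X^T,
\end{equation}
which is a form of the multiplicity formula of \cite{ES}. We check it in our notation.

For simply laced $G$, Theorem \ref{main} says that $\theta_x(K_z)$ is the total multiplicity of $IC_x$ in $K_z$. This gives (\ref{inverse}) by induction on $\ell(z)$. For the other groups, recall that the stalk dimensions of the $IC_z$ are values of Kazhdan--Lusztig polynomials, and so depend only on the Coxeter system.

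For an odd quadric they are therefore those of a projective space: the Bruhat order is a chain and all nonzero stalks have dimension one. If $R(x)=\{\alpha\}$, then $s_\alpha x$ is the successor of $x$, and $R(x)$ is empty only for the open cell. So (\ref{inverse}) holds.

For the Lagrangian Grassmannian of type $C_r$, they are those of the maximal orthogonal Grassmannian of type $B_r$. This is isomorphic, with its Schubert cells, to the spinor variety of type $D_{r+1}$ \cite[\S 3.1]{BP}. On words, the isomorphism appends the letter that makes the number of minus signs even. By Lemma \ref{span} (3), the set $R$ of the longer word is obtained from $R(x)$ by replacing $2\ep_{p_1}$, if present, with $\ep_{p_1}\pm\ep_{r+1}$. Hence the points $s_Jx$ correspond, and (\ref{inverse}) follows from the simply laced case.

Now let $p$ be an odd prime. By \cite[Theorem 1.4]{Ba}, the indecomposable parity sheaves on $X$ in characteristic $p$ have the same graded stalk dimensions as the rational complexes $IC_z$. The direct image of the constant sheaf is a sum of shifted parity sheaves, and its stalk dimensions do not depend on the field. So its multiplicities are the same as over $\bQ$. These multiplicities are the ranks of the intersection forms modulo $p$ \cite[\S 3]{JMW}. Thus the rank does not drop at any odd prime, which is the second assertion.
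\end{proof}

\begin{proof}[End of the proof of Proposition \ref{cycles}]
We first construct $c_y^+$. For an odd quadric $\eta$ is dominant, so $S^+=0$ and we take $c_y^+:=a_y^+$.

For a Lagrangian Grassmannian, let $R'$ consist of the matched roots and of all the $2\ep_{p_i}$. We check that $R'$ is sweeping. For $\beta=\ep_a-\ep_b\notin R'$, take as $\alpha$ the matched root given by (M). For $\beta=\ep_a+\ep_b\notin R'$ with $a\leq b$, take the element of $R'$ involving $b$. In both cases $\gamma=\beta-\alpha$ is a positive root. Put $f_a=\pm\ep_a$ according to the letter at $a$. Then $\gamma=f_u-f_v$ for some $u,v$, and the elements of $\Psi_x$ have the form $f_a+f_b$. So $\alpha'+\gamma$ can be a root only if $\alpha'$ involves $v$, and at most one element of $R'$ does.

By the choice of $\eta$, the function $z_\delta$ vanishes on $a_y^+$ for $\delta\in R(x)$ and for $\delta=2\ep_{p_i}$ with $i$ even. To apply Lemma \ref{sweep} we must deal with the $2\ep_{p_i}$ with $i\geq3$ odd, which we do one at a time. Put $a=p_i$, $b=p_{i-1}$ and $\gamma=\ep_a-\ep_b$. View $V_x$ as a space of symmetric matrices, and write $z_{aa},z_{ab},z_{bb}$ for the coordinates of $2\ep_a$, $\ep_a+\ep_b$, $2\ep_b$. Let $\Gamma$ be a component of the current cycle on which $z_{aa}\neq0$. Since $z_{ab}=z_{bb}=0$ on $\Gamma$, on $u_\gamma(\tau)\Gamma$ we have
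$$z_{ab}=\tau z_{aa},\qquad z_{bb}=\tau^2z_{aa},$$
and the coordinates not involving $b$ are unchanged. As in Lemma \ref{sweep}, the divisor of $z_{bb}$ on $\overline{U_\gamma\Gamma}$ is $2\Gamma+\Gamma'$, where $z_{aa}=z_{bb}=0$ on $\Gamma'$. Also $z_{ab}=0$ on $\Gamma'$, because $z_{ab}^2=z_{aa}z_{bb}$. Replace $\Gamma$ by $-\frac12\Gamma'$. After these steps all the $z_\delta$ with $\delta\in R'$ vanish on the cycle, and we obtain $c_y^+$ by applying $\sw$.

It remains to find $c_y^-$, in both families. By Lemma \ref{rank} and Proposition \ref{localization}, the pairing $\zc^+\times\zc^-\to\bZ$ has the same rank as its restriction to cycles in $F$. So there is a rational cycle $b_y$ in $F$ with $\pr a{b_y}=\pr a{a_y^-}$ for all $a\in\zc^+$. The functional $\pr{\cdot}{b_y}$ on $H_*(F;\Lambda)$ therefore takes values in $\Lambda$, and it vanishes on the radical. By unimodularity it equals $\pr\cdot{c_y^-}$ for a $T$-stable $\Lambda$-cycle $c_y^-$ in $F$ of dimension $d^-(y)$. Since $b_{y'}$ is compact, pairing with it respects rational equivalence in $\tS$. Hence
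$$\pr{c_y^+}{c_{y'}^-}=\pr{c_y^+}{b_{y'}}=\pr{a_y^+}{b_{y'}}=\pr{a_y^+}{a_{y'}^-},$$
as required.
\end{proof}

For these two families the isomorphism $\varphi$ is again given by explicit cycles, whereas the cycles defining $\psi$ are found by solving linear equations.

\begin{remark}\label{two}
The quadric of dimension three, which is also the Lagrangian Grassmannian of type $C_2$, contains a quadric cone as a Schubert surface. Its Bott--Samelson resolution contracts a curve $F$ of self-intersection $-2$. Over $\bZ$ we get $M_x(K)=2H^2(F)$, which is not a direct summand of $H^*(F)$. So $K$ is not a sum of shifted integral intersection cohomology complexes.
\end{remark}

\section{Arbitrary equivariant resolutions}\label{any}

We conclude by removing the assumption that $\pi$ is a tower from the multiplicity formula. Coefficients are now rational. Let $Y$ be any smooth connected projective $B$-variety and $\pi:Y\to X$ an equivariant map. Fix $x\in X^T$ and define $\tS$ as before. For a component $Z$ of the fixed locus $\tS^\eta$, let $d^\pm(Z)$ be the ranks of the positive and negative parts of its normal bundle. Let $m_Z(t)$ be the graded multiplicity of the skyscraper sheaf at the origin in $R(\pi|_Z)_*\bQ_Z[\dim Z]$, a complex on $S^A=\bC^{R(x)}$.

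\begin{theorem}
The graded multiplicity of $IC_x$ in $R\pi_*\bQ_Y[\dim Y]$ is
$$\sum_Zt^{d^+(Z)-d^-(Z)}m_Z(t).$$
\end{theorem}

\begin{proof}
We use hyperbolic localization \cite{Bra}. Let $\nu:S^+\oplus S^A\to S^A$ be the projection, and put $h(\ec):=R\nu_!(\ec|_{S^+\oplus S^A})[-\ell(x)]$. The variety $\pi^{-1}(S^+\oplus S^A)$ has a filtration by closed subsets whose successive differences are the attracting sets of the components $Z$. These are affine bundles of rank $d^+(Z)$ over $Z$ \cite{BB}. The complexes $R(\pi|_Z)_*\bQ_Z(-d^+(Z))[-2d^+(Z)]$ are pure of weight zero, so the connecting morphisms between them vanish \cite{Sa}. Therefore
\begin{equation}\label{hyp}
h(R\pi_*\bQ_Y[\dim Y])\cong\bigoplus_ZR(\pi|_Z)_*\bQ_Z[\dim Z+d^-(Z)-d^+(Z)].
\end{equation}

The complex $h(IC_x)$ is the skyscraper sheaf. Apply (\ref{hyp}) to the tower $\rho_z$, with $z\neq x$. By Lemma \ref{components}, the right side has exactly $|\Crit(x)|$ skyscraper summands. By Theorem \ref{main}, the copies of $IC_x$ account for all of them. Hence $h(IC_z)$ has no skyscraper summand.

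For the given $\pi$, the graded multiplicity of $IC_x$ is thus that of the skyscraper sheaf in (\ref{hyp}). Both it and the $m_Z(t)$ are invariant under $t\mapsto t^{-1}$, and the formula follows.
\end{proof}

\end{document}
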